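# Flip Graphs of Bounded Degree Pointed Pseudo-Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider flips between pointed pseudo-triangulations of an arbitrary set of $n$ points in general position in the plane, subject to a bound on the face degree or on the vertex degree. We prove that the flip graph for face degree at most $k$ is connected for every $k\ge4$. The case $k=4$ was open even for point sets with a triangular convex hull. In fact, flipping only edges of triangles suffices to turn any pointed pseudo-triangulation into any one with face degree at most four.

We also prove that the flip graph for vertex degree at most $k$ is connected for every $k\ge3300$, with diameter $O(n^2)$. This answers both questions on pseudo-triangulations raised by Aichholzer, Hackl, Orden, Ramos, Rote, Schulz, and Speckmann.

## 1 Introduction

A flip replaces one edge of a plane graph by another, so that the graph stays in a given family. In the *flip graph* of the family, two members are adjacent if they differ by a flip. Lawson [8] showed that this graph is connected for the triangulations of a planar point set. *Pointed pseudo-triangulations* are sparser relatives of triangulations: each face has exactly three convex angles and each point has a reflex angle. They play a central role in rigidity and motion planning [12, 13]. Their flip graph is also connected [4], and its diameter is $O(n\log n)$ [3].

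Both the vertices and the faces of a pointed pseudo-triangulation can have linear degree. Kettner et al. [6] showed that either defect can be avoided. Every point set has a pointed pseudo-triangulation with vertex degree at most five, and one with face degree at most four. In the latter kind a flip is a constant-size operation, as in a triangulation.

Aichholzer et al. [2] asked whether degree bounds can be maintained while flipping. For triangulations of points in convex position with vertex degree at most $k$, they proved that the flip graph is connected with diameter $O(n^2)$ when $k\ge7$, and disconnected when $4\le k\le6$. For triangulations of general point sets they showed that no $k$ guarantees connectivity. They left two questions about pointed pseudo-triangulations of general point sets.

1. Is the flip graph connected when the face degree is bounded by $k\ge4$?
2. Is there a $k$ for which it is connected when the vertex degree is bounded by $k$? Their examples rule out $k\le9$.

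Later work has concentrated on the first question with $k=4$. In [1] connectivity is proved for a combinatorial version, in which the points have no fixed positions. The authors note that the geometric problem is open even for a triangular hull. Löffler et al. [9] call it a long-standing open problem. They determine the components of related flip graphs, for pseudo-triangulations with a single quadrilateral face and for the double chain. We know of no $k$ for which either question had been answered positively for all point sets.

**Results.** In Section 2 we answer the first question positively for every $k\ge4$. In Section 3 we answer the second one positively for every $k\ge3300$, and bound the diameter by $O(n^2)$. Both results hold for all point sets in general position, and no intermediate step violates the degree bound.

Several ingredients come from earlier work. Moving a triangle through the graph is the strategy of [1], and deleting a point in order to imitate flips of the smaller set is used for one quadrilateral face in [9]. Our potential function comes from the polyhedron of Rote, Santos, and Streinu [11]. Lemma 3 is a Cauchy-type count of sign changes, of the kind used by Orden et al. [10] for non-crossing rigidity circuits. The point insertion in Lemma 1 is due to Kettner et al. [6], and the recursion in Section 3.4 is a variant of their partition-and-prune construction.

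## 2 Flipping with bounded face degree

**Definitions and notation.** Throughout, $S$ is a set of $n\ge3$ points, no three collinear, and all edges are straight segments. Points and edges are *interior* if they are not vertices or edges of the convex hull. A graph is *pointed* if every vertex has a *reflex* angle, that is, one larger than $\pi$. The other angles are *convex*.

A *pseudo-triangle* is a simple polygon with exactly three convex angles. These are its *corners*, and they cut its boundary into three *chains*, one opposite each corner. A *pointed pseudo-triangulation* (PPT) of $S$ is a pointed non-crossing graph on $S$ that partitions the convex hull into pseudo-triangles. By a *face* we mean a bounded face, and its *degree* is its number of vertices. A face of degree four is a *dart*. A *4-PPT* is a PPT whose faces are triangles and darts.

We use the following standard facts [4, 11, 13].

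- **(F1)** A pointed non-crossing graph on $m\ge3$ points has at most $2m-3$ edges, with equality exactly for PPTs. It extends to a PPT, and a PPT has $m-2$ faces.
- **(F2)** Let $e$ be an interior edge of a PPT $T$, between faces $t$ and $t'$. Exactly one other PPT $T-e+e'$ contains $T-e$, and passing to it is the *flip* of $e$. Glue $t$ and $t'$ along $e$, and take the shortest path in this region between the corners of $t$ and $t'$ opposite to $e$. Then $e'$ is the only edge of that path not on the boundary. Thus $e'$ depends only on $t$ and $t'$, and each endpoint of $e'$ is one of these two corners or a reflex vertex of $t$ or $t'$.
- **(F3)** Suppose $T$ contains a PPT $T_0$ of a subset whose convex hull contains no other point of $S$. Then the faces of $T_0$ are faces of $T$, so every flip in $T_0$ is a flip in $T$.

A *triangle flip* is the flip of an interior edge of a triangular face. It replaces faces of degrees $3$ and $d$ by two faces whose degrees sum to $d+3$. Hence it increases neither the maximum face degree nor the number of triangles. In a 4-PPT, one of the two new faces is again a triangle, so the reverse flip is also a triangle flip.

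**Theorem 1.** *Every PPT of $S$ can be transformed into every 4-PPT of $S$ by triangle flips. Consequently, for each $k\ge4$, the PPTs of $S$ with face degree at most $k$ induce a connected subgraph of the flip graph.*

A small perturbation of $S$ changes neither its PPTs nor their flips. We therefore assume in this section that the coordinates of $S$ are algebraically independent.

A set of PPTs is *closed* if triangle flips do not leave it. A *class* is an inclusion-minimal non-empty closed set. The members of a class can be reached from one another, so they all have the same number of triangles.

**Proof Outline.** We show by induction on $n$ that there is only one class. Subsection 2.1 constructs the 4-PPTs that will serve as targets. In Subsection 2.2 we measure how far a given segment is from being an edge, and prove that a suitable triangle always has an edge whose flip decreases this quantity. In Subsection 2.3 we use this to create an interior vertex $q$ of degree two. In Subsection 2.4 we show that every triangle flip on $S\setminus\{q\}$ can then be imitated on $S$.

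### 2.1 Inserting points

A point is *enclosed* in a PPT if it is the only point inside some 3-cycle. An enclosed point is joined to exactly two vertices of that cycle. Any two of the three possible choices differ by a triangle flip.

**Lemma 1.** *Let $p$ and $q$ be interior points of $S$, possibly equal. Some 4-PPT of $S$ has $p$ enclosed and $q$ of degree two.*

*Proof.* Triangulate the set of hull vertices. We insert the interior points one at a time, each with two edges, and keep a 4-PPT.

A point in a triangle may be joined to any two of its vertices. Now let $z$ lie in a dart $arbc$ with reflex vertex $r$. The extensions of $ar$ and $br$ beyond $r$ cut the dart into three parts. If $z$ lies in the part containing $c$, join it to $a$ and $b$. Otherwise join it to $r$ and $c$. In both cases we get two darts, and all vertices remain pointed.

Insert $p$ last and, if $q\ne p$, insert $q$ just before it. Whenever another point falls into the triangle containing $p$, choose its two edges so that $p$ lies in the new triangle. Finally, join $p$ to two vertices of its triangle other than $q$. ∎

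### 2.2 Finding an improving flip

For a pair $g=xy$ of points and an assignment $w\colon S\to\mathbb R^2$, let
$$\ell_g(w)=\langle x-y,\;w_x-w_y\rangle .$$
We regard $w$ modulo the three-dimensional space on which all these forms vanish.

Rote, Santos, and Streinu [11, Theorem 3.1] proved that there are constants $f_g$ with the following property. The inequalities $s_g:=\ell_g-f_g\ge0$ define a simple polyhedron $P$ of dimension $2n-3$. Mapping each non-empty face of $P$ to its set of tight pairs is an inclusion-reversing bijection onto the pointed non-crossing graphs on $S$. In particular, the vertices of $P$ are the PPTs. We write $s_g(T)$ for the value at the vertex $T$. It is non-negative, and it is zero exactly when $g\in T$.

Let $g\notin T$. The forms $\ell_e$ with $e\in T$ are a basis, so there are unique numbers $\omega_e$ with $\ell_g=\sum_{e\in T}\omega_e\ell_e$. We call them the *stress of $g$ on $T$*. At every point of $P$ we have
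$$s_g=s_g(T)+\sum_{e\in T}\omega_e s_e. \tag{1}$$
For every point $x$ that is not an endpoint of $g$, comparing coefficients of $w_x$ gives
$$\sum_{y:\,xy\in T}\omega_{xy}(y-x)=0. \tag{2}$$

**Lemma 2.** *If $\omega_e<0$, then $e$ is interior and its flip decreases $s_g$. If $e$ is interior and $\omega_e=0$, its flip leaves $s_g$ unchanged.*

*Proof.* Along the edge of $P$ that corresponds to $T-e$, the function $s_e$ grows from zero while the other terms of the sum in (1) vanish. If $e$ is a hull edge, then every PPT contains it, so this edge of $P$ is a ray. Then $s_g\ge0$ forces $\omega_e\ge0$. If $e$ is interior, the edge of $P$ ends at the flipped PPT, and (1) gives both claims. ∎

Suppose the edges of a PPT carry signs. An angle is a *change* if its two edges have opposite signs. A vertex is *balanced* if at least two of its convex angles are changes.

**Lemma 3.** *Let $G$ be a PPT with signed edges.*

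*(a) If at most two vertices are unbalanced, then all hull edges have the same sign, and every triangular face has edges of both signs.*

*(b) If at most three vertices are unbalanced and the hull edges have both signs, then every triangular face has edges of both signs.*

*Proof.* Let $G$ have $m$ vertices, $u$ of them unbalanced. Give weight $+1$ to each convex change, $-1$ to each reflex change, and $0$ to all other angles. The number of changes around a vertex or a face is even, and hence so is its total weight.

A vertex has one reflex angle, so its weight is at least $0$. A balanced vertex has weight at least $2$. A face has three convex angles, so its weight is at most $2$. Suppose that $\tau$ triangular faces have edges of only one sign, and that there are $2c$ changes in the unbounded region. Those triangles have weight $0$, and the unbounded region has weight $-2c$. Summing over vertices and over regions gives
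$$2(m-u)\le2(m-2-\tau)-2c,$$
that is, $\tau+c\le u-2$. Both statements follow. ∎

The *support* of a stress is the graph of the edges with $\omega_e\ne0$, each carrying the sign of $\omega_e$.

**Lemma 4.** *Let $g\notin T$, and let $G$ be the support of the stress of $g$ on $T$. Then $G$ is a PPT of at least four points, including the endpoints of $g$. All its other vertices are balanced, and it has a triangular face.*

*Proof.* The forms belonging to $G+g$ are a minimal dependent set. By Laman's theorem [7], for generic points a set of forms is independent if and only if any $j\ge2$ points span at most $2j-3$ of its pairs. So if $G+g$ has $m$ vertices, it has $2m-2$ edges, and $m\ge4$. By (F1), $G$ is a PPT of these $m$ points. Its $m-2$ faces contain at most $m-3$ reflex angles, so one face is a triangle.

Let $x$ be a vertex of $G$ that is not an endpoint of $g$. Its edges lie in a wedge of angle less than $\pi$. If $x$ were unbalanced, some line through $x$ would have all positive edges strictly on one side and all negative edges strictly on the other. All non-zero terms of (2) would then lie in one open half-plane, which is impossible. ∎

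The segment $g$ may cross any number of edges of $T$. Planarity is used only for $G$.

### 2.3 Creating a vertex of degree two

**Lemma 5.** *Assume that $S$ has an interior point and that Theorem 1 holds for smaller sets. Then every class $\mathcal K$ contains a PPT with an interior vertex of degree two.*

*Proof.* For $n=4$ every PPT has such a vertex, so let $n\ge5$. Call a cycle a *separator* if it is a convex polygon with points of $S$ both inside and outside.

Suppose some $T\in\mathcal K$ has a separator, and let $S_0$ consist of the points on or inside it. The edges of $T$ on $S_0$ form a PPT of $S_0$. By Lemma 1 and the hypothesis, triangle flips turn it into one with an interior vertex of degree two. By (F3) these are triangle flips in $T$, and we are done.

Now assume that no member of $\mathcal K$ has a separator. We derive a contradiction. Let $T\in\mathcal K$ and $g\notin T$, and let $\Delta$ be a triangular face of the support $G$ from Lemma 4. A fourth vertex of $G$ lies outside $\Delta$. So no point lies inside, and $\Delta$ is a face of $T$. By Lemma 3(a) it has a negative edge, and by Lemma 2 flipping this edge decreases $s_g$. Therefore a member of $\mathcal K$ that minimizes $s_g$ contains $g$. In other words, *every pair of points is an edge of some member of $\mathcal K$.*

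If the hull has at least four vertices, take a member that contains a diagonal of the hull. One side of the diagonal contains an interior point, and its boundary is a separator.

Hence the hull is a triangle, and there are two interior points $q$ and $q'$. For some hull edge $ab$, the point $q'$ lies inside the triangle $abq$. Among the members of $\mathcal K$ that contain $aq$, choose $T$ with $s_{bq}(T)$ minimum. Then $bq\notin T$, since otherwise $abq$ is a separator. Take $G$ and $\Delta$ as above for $g=bq$. By minimality, $aq$ is the only negative edge of $\Delta$.

Both $a$ and $b$ are vertices of $G$, so $ab$ is a hull edge of $G$. It is not an edge of $\Delta$, because $bq\notin T$. Now reverse the signs of $aq$ and $ab$. All edges of $\Delta$ become positive, and only $a$, $b$, and $q$ can be unbalanced. Before the reversal, all hull edges of $G$ had the same sign by Lemma 3(a). At least one of them is neither $ab$ nor $aq$, so now both signs occur on the hull. This contradicts Lemma 3(b). ∎

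### 2.4 Lifting triangle flips

If an interior point $q$ has degree two in $T$, then $T-q$ is a PPT of $S\setminus\{q\}$ by (F1). For a class $\mathcal K$, let
$$\mathcal K_q=\{T-q:\ T\in\mathcal K,\ q\text{ has degree two in }T\}.$$

**Lemma 6.** *The set $\mathcal K_q$ is closed.*

*Proof.* Let $T'=T-q$ with $T\in\mathcal K$ and $q$ of degree two. Let $e$ be an interior edge of a triangular face $\Delta$ of $T'$, and let its flip in $T'$ insert $g$. Put $F=T'-e$, and let $Q$ be the face of $F$ that contains $e$. We must show that $F+g\in\mathcal K_q$. If $q\notin Q$, we simply flip $e$ in $T$. So assume $q\in Q$.

Consider the members of $\mathcal K$ that contain $F$. Each has three more edges than $F$. By (F1) and (F2), each of these edges is $e$, $g$, or an edge at $q$, so it lies in $Q$. These members therefore agree outside $Q$, and they all have the same number of triangles inside $Q$. This number is positive. Indeed, either $\Delta$ is a face of $T$, or $q$ lies in $\Delta$ and splits it into a dart and a triangle.

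Among these members choose $U$ with $s_g(U)$ minimum. If $g\in U$, then $q$ has degree two and $U-q=F+g$, as required. Suppose that $g\notin U$, and consider the stress of $g$ on $U$. The degree of $q$ in $U$ is two or three.

**Case 1: $q$ has degree three.** Then $U-q=F$. The graph $F+g$ extends to a PPT of $S$, so its forms are independent. Thus $q$ belongs to the support. By Lemma 4 it is balanced, so the signs of its three edges alternate. Every face of $U$ inside $Q$ is incident to $q$, and one of them is a triangle. The two edges of this triangle at $q$ enclose a convex angle, so one of them is negative. Flipping it keeps $F$ and decreases $s_g$, a contradiction.

**Case 2: $q$ has degree two.** Then $U-q=T'$. By (2), both edges at $q$ have stress zero. Evaluating (1) at a PPT $U'$ that contains $F+g$ gives
$$0=s_g(U)+\omega_e\,s_e(U'),$$
so $\omega_e<0$.

If $q\notin\Delta$, then $e$ lies on the triangular face $\Delta$ of $U$. If $q\in\Delta$, at most one triangle flip of an edge at $q$ joins $q$ to both ends of $e$. That flip changes neither $U-q$ nor, by Lemma 2, the value of $s_g$. So we may again assume that $e$ lies on a triangular face of $U$. Flipping $e$ keeps $F$ and decreases $s_g$, a contradiction. ∎

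*Proof of Theorem 1.* We use induction on $n$. If $S$ has no interior point, all faces are triangles and the claim is Lawson's theorem [8]. Otherwise, let $\mathcal K$ be a class.

Suppose $\mathcal K_q\ne\emptyset$. By Lemma 6 and induction, $\mathcal K_q$ contains all 4-PPTs of $S\setminus\{q\}$. Let $T$ be a 4-PPT of $S$ in which $q$ is enclosed. Then $T-q\in\mathcal K_q$, so some member of $\mathcal K$ differs from $T$ only in the two edges at $q$. At most one triangle flip leads from it to $T$. Hence $\mathcal K$ contains every 4-PPT in which $q$ is enclosed.

By Lemma 5 this applies to some interior point. By Lemma 1 it then applies to every interior point. So $\mathcal K$ contains all 4-PPTs that have an enclosed point, and these form a non-empty set that does not depend on $\mathcal K$. Distinct classes are disjoint, so $\mathcal K$ is the only class.

The PPTs reachable from a given PPT form a closed set, which must contain $\mathcal K$. Starting from a 4-PPT, every triangle flip is reversible by a triangle flip, so every 4-PPT belongs to $\mathcal K$. This proves the first statement. The second follows because triangle flips never increase the maximum face degree. ∎

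## 3 Flipping with bounded vertex degree

From now on, *degree* means vertex degree. Put $D=1632$, and call a PPT *light* if its maximum degree is at most $D$.

**Theorem 2.** *For every $k\ge3300$, the PPTs of $S$ with maximum degree at most $k$ induce a connected subgraph of the flip graph. Its diameter is $O(n^2)$, uniformly in $k$.*

**Proof Outline.** A single vertex may be the endpoint of the new edge for many different flips, so degrees cannot be lowered naively. In Subsection 3.1 we find many flips at each vertex whose new edges are well spread. In Subsection 3.2 we schedule such flips so that every vertex loses edges before it gains any. This makes any PPT light. Subsection 3.3 splits a light PPT along a line, and Subsection 3.4 splits recursively until a canonical PPT is reached.

### 3.1 Finding good flips

Fix a vertex $v$ of degree $d$. Let $e_0,\dots,e_{d-1}$ be its edges in angular order, with $e_0$ and $e_{d-1}$ bounding its reflex angle. For $1\le i\le d-1$, let $t_i$ be the face between $e_{i-1}$ and $e_i$. Name its corners $v,l_i,r_i$ so that the chain from $v$ to $l_i$ starts with $e_{i-1}$.

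For $1\le i\le d-2$, the *targets* of $e_i$ are the endpoints of the edge inserted by its flip. By (F2), each target is $l_i$, $r_{i+1}$, or a reflex vertex of $t_i$ or $t_{i+1}$. In particular, the flip lowers the degree of $v$.

**Lemma 7.** *If $l_i=l_{i+1}$, then this vertex is not a target of $e_i$. The same holds if $r_i=r_{i+1}$.*

*Proof.* By symmetry, consider $a=l_i=l_{i+1}$, and write $e_i=vx$. The point $x$ lies on the chain of $t_i$ from $v$ to $r_i$, so $x\ne a$. It also lies on the chain of $t_{i+1}$ from $v$ to $a$, so it is reflex in $t_{i+1}$. It is therefore not reflex in $t_i$, which means $x=r_i$. Thus the chain of $t_i$ opposite $a$ is the single edge $vx$.

Suppose the flip inserts an edge $ab$. By (F2), this edge enters the interior of $t_i$ at the corner $a$. A ray from a corner into a pseudo-triangle leaves it through the opposite chain, and $t_i$ lies in the triangle $avx$. So $ab$ crosses $e_i$ and ends at a vertex $b$ of $t_{i+1}$. Seen from $a$, the point $b$ lies strictly between $v$ and $x$.

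Seen from $a$, the other vertices of the chain of $t_{i+1}$ from $v$ to $a$ appear in angular order, starting with $v$ and $x$. The vertices of the chain from $a$ to $r_{i+1}$ come after them. Hence $b$ lies on neither chain, and it is a reflex vertex of the chain opposite $a$. But then $b$ lies inside the triangle formed by $a$ and its two neighbors on that chain. So $b$ is not pointed after the flip, a contradiction. ∎

Call the term $l_i$ *inner* if $l_h=l_i=l_j$ for some $h<i<j$. Define inner terms $r_i$ in the same way, using the sequence of the $r$'s. The edge $e_i$ is

- *left-bad* if $l_i$ is inner and $l_i\ne l_{i+1}$;
- *right-bad* if $r_{i+1}$ is inner and $r_{i+1}\ne r_i$;
- *good at $v$* otherwise.

**Lemma 8.** *(a) Among any three consecutive edges from $e_1,\dots,e_{d-2}$, one is good at $v$.*

*(b) In a set of edges that are good at $v$ and have no face in common pairwise, at most five have a given vertex as a target.*

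*Proof.* (a) Inside each $t_i$, draw disjoint arcs from $v$ to $l_i$ and $r_i$. They leave $v$ in the order $l_1,r_1,l_2,r_2,\dots$. Two arcs to the same vertex form a closed curve. So this sequence has no subsequence $a,b,a,b$ with $a\ne b$.

It follows that two distinct consecutive terms $l_i,l_{i+1}$ cannot both be inner, since an earlier occurrence of $l_{i+1}$ and a later one of $l_i$ would give such a subsequence. The same argument applies to distinct $r_i,r_{i+1}$, and to the pair $l_i,r_i$.

Hence two consecutive edges are never both left-bad or both right-bad, and a right-bad edge is never followed by a left-bad one. So the successor of a right-bad edge is good. If three consecutive edges were bad, the first two would both be left-bad, which is impossible.

(b) By Lemma 7, if $l_i$ or $r_{i+1}$ is a target of a good edge $e_i$, then that term is not inner. A vertex has at most two non-inner occurrences in each of the two sequences. It is also reflex in only one face, which accounts for at most one further edge. ∎

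### 3.2 Reducing the maximum degree

We use a theorem of Haxell [5]: if the vertices of a graph of maximum degree at most $\delta$ are partitioned into groups of size at least $2\delta$, then some independent set meets every group.

**Lemma 9.** *Let $T$ be a PPT of $n$ points with maximum degree $M>D$. Then $O(n)$ flips reduce the maximum degree, and no degree exceeds $M$ along the way.*

*Proof.* For a vertex $v$ of degree $d$, let $\mu(d)=\lfloor(d-1)/32\rfloor$. From $t_1,\dots,t_{d-1}$ take $8\mu(d)$ disjoint runs of four consecutive faces. By Lemma 8(a), each run contains two faces separated by an edge that is good at $v$. Choose one such edge per run, and call it a *candidate owned by $v$*. Divide the candidates of $v$ into $\mu(d)$ groups of eight.

Two candidates *conflict* if they share a face. A face is used by at most one candidate for each of its three corners. So a candidate conflicts with at most four others. By Haxell's theorem we can select one candidate from every group, with no conflicts. By (F2), the selected flips can be performed in any order without affecting one another.

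Let $H$ be the simple graph on $S$ that joins the owner of each selected edge to its two targets. These connections can be drawn inside the two faces merged by the flip, so $H$ is planar. Order $S$ so that every vertex has at most five neighbors in $H$ that come later. Discard each selected edge that has a target later than its owner. Flip the others in the order of their owners.

Consider a vertex $v$ of initial degree $d$. By Lemma 8(b), at most $25$ of its selected edges are discarded. A performed flip with target $v$ is owned by a later neighbor of $v$, so there are at most $25$ such flips. All of them take place after the flips owned by $v$. Hence the degree of $v$ is always at most $\max\{d,\varphi(d)\}$, and at the end it is at most $\varphi(d)$, where
$$\varphi(d)=d-\mu(d)+50 .$$
The function $\varphi$ is non-decreasing. Since $M\ge1633$, we have $\mu(M)\ge51$, and so $\varphi(d)\le\varphi(M)<M$. The flips use disjoint pairs of faces, so there are fewer than $n$ of them. ∎

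### 3.3 Splitting along a line

Rotate $S$ so that its $x$-coordinates are distinct. A *block* is a set of points that are consecutive in the $x$-order. The PPT of one point has no edge, and the PPT of two points has one. By (F3), we may flip inside the PPT of a block regardless of the rest of the graph.

**Lemma 10.** *Partition a block $X$ into $j\le3$ blocks, and let $F$ be a union of PPTs of these parts. Every PPT of $X$ that contains $F$ has at most $3(j-1)$ further edges, called bridges. The sets of bridges that complete $F$ depend only on the partition. Any two completions are connected by $O(1)$ flips that keep $F$.*

*Proof.* The bound follows from (F1), which also shows that every bridge joins two different parts. A bridge cannot enter the convex hull of a part. Whether its endpoint stays pointed depends only on the bridges and the hull edges of the part at that point. This gives the second statement.

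By pointedness, each bridge lies on a common tangent of the hulls of two parts. There are at most $12$ such tangents, so there are $O(1)$ completions. They are the vertices of one face of the polyhedron $P$ for $X$, and the graph of that face is connected. ∎

**Lemma 11.** *Partition a block $X$ into a left block $Y$ and a right block $Z$, and let $B$ be a completing set of bridges. Every light PPT of $X$ can be flipped to $T_Y\cup T_Z\cup B$, for some light PPTs $T_Y$ of $Y$ and $T_Z$ of $Z$. This takes $O(|X|^2)$ flips, and no degree exceeds $2D+6$.*

*Proof.* We sweep from left to right. The current PPT consists of a light PPT $T_L$ of the swept part $L$, a light PPT $T_R$ of the rest $R$, and at most three bridges. Initially $L$ is empty. The leftmost point $z$ of $R$ is transferred in three steps.

1. Flip the interior edges of $T_R$ at $z$ one after another. Each flip lowers the degree of $z$, since $z$ is a hull vertex of $R$. So there are at most $D$ flips, and all degrees in $T_R$ stay at most $2D$. Afterwards $T_R-z$ is a PPT of $R\setminus\{z\}$.
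2. Adding the tangent edges from $z$ to $T_L$ gives a PPT of $L\cup\{z\}$. Its union with $T_R-z$ extends to a PPT of $X$. Flip to this extension by Lemma 10, applied to the non-empty parts among $L$, $\{z\}$, and $R\setminus\{z\}$. No degree exceeds $2D+6$.
3. The PPTs of the two new parts have maximum degree at most $2D$. Make each of them light by at most $D$ applications of Lemma 9.

One transfer takes $O(|X|)$ flips. When $L=Y$, we change the bridges to $B$ by Lemma 10. ∎

### 3.4 Putting things together

*Proof of Theorem 2.* Let $T$ have maximum degree at most $k$. Fewer than $n$ applications of Lemma 9 make it light. This takes $O(n^2)$ flips and respects the bound $k$.

We now split $S$ into ever smaller blocks by Lemma 11. For each split we use a set of bridges fixed in advance, and these bridges are never flipped again. The *load* of a point is the number of fixed bridges incident to it, and the load of a block is the sum over its points. A split adds at most three to the load of each side.

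The following procedure handles a block $X$ of load at most $15$, starting with $X=S$. A single point needs no treatment, and a split with an empty side is skipped.

1. Split $X$ into two halves whose sizes differ by at most one. Each has load at most $18$.
2. In each half $W$, choose a weighted median $z$, so that the parts $W_<$ and $W_>$ to its left and right each have load at most $9$. Split off $W_<$, and then separate $z$ from $W_>$. The loads of $W_<$, $W_>$, and $\{z\}$ are now at most $12$, $15$, and $24$, respectively.
3. Recurse on $W_<$ and $W_>$.

Break all ties by a fixed rule. The splits and bridges then depend only on $S$. At the end all blocks are single points, so we arrive at a PPT $T^\circ$ that is independent of $T$.

No point ever has load above $24$. The degree of a point is its load plus its degree within its current block. By Lemma 11, it is at most
$$24+2D+6=3294\le k .$$

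Steps 1 and 2 take $O(|X|^2)$ flips. The blocks in the recursive calls are disjoint, and each has at most $|X|/2$ points. Their squared sizes therefore sum to at most $|X|^2/2$, and the total number of flips is $O(n^2)$. Any two PPTs of maximum degree at most $k$ are thus connected through $T^\circ$ by $O(n^2)$ flips. ∎

## 4 Conclusions and future work

For pointed pseudo-triangulations of arbitrary point sets, bounding the face degree by any $k\ge4$ preserves connectivity of the flip graph. So does bounding the vertex degree by any $k\ge3300$. The second fact separates them from triangulations, for which no vertex degree bound suffices [2].

Two quantitative problems remain. The proof of Theorem 1 follows monotone paths on a polyhedron and gives no polynomial bound on their length. Is the diameter of the flip graph of 4-PPTs polynomial, as it is in the combinatorial setting [1]? For the vertex degree, the examples of [2] and Theorem 2 place the threshold for connectivity between $10$ and $3300$. We have not optimized the upper bound, and the exact value is unknown.

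Our methods do not address the question in [2] of whether triangulations of general point sets become connected when the degree bound is relaxed in intermediate steps.
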